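\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\rd}{rd}
\DeclareMathOperator{\Tr}{Tr}

\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{Number fields of very large degree with class number one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kim and Miller proved that a certain nonabelian number field of degree 120 has class number one. We obtain much larger examples by adjoining the square roots of all units to a field of small discriminant. With no hypothesis on zeta functions, we show that an explicit field of degree 1792 has class number one.

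Using the Riemann hypothesis for Dedekind zeta functions, proofs of which have recently been announced, we show the same for an explicit field of degree 81920, and we construct a field of class number one whose degree is a multiple of 786432. The largest degrees we know of in the literature are 192 without that hypothesis and 15120 with it. All of our calculations can be checked with a pocket calculator.
\end{abstract}

\maketitle

\section{Introduction}
It is not known whether there are number fields of class number one of arbitrarily large degree. Even individual examples of large degree are hard to come by, because the general algorithms for class groups soon become impractical.

Kim and Miller \cite{KM} proved that the $A_5\times C_2$ extension of $\Q$ ramified only at 653, with ramification index 2, has class number 1. Its degree, 120, was then the record among results that avoid the generalized Riemann hypothesis (GRH). Since then, Biasse, Fieker, Hofmann and Page \cite[Appendix A]{BFHP} have used norm relations to show that $\Q(\zeta_{1680})^+$, of degree 192, has class number 1, and Grantham and Smith \cite{GS} have treated $\Q(\zeta_{512})^+$, of degree 128.

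More is known with GRH. Kim and K\"onig \cite{KK} determined the maximal unramified extension of $\Q(\sqrt{-1567})$, a field of class number 1 and degree 15120. If one does not insist on identifying the field, one can also use the standard fact that, under GRH, a field of root discriminant less than $8\pi e^\gamma\approx44.763$ has a finite maximal unramified extension (see \cite{Yamamura,JR}). The largest such field previously known to us is the Hilbert class field of $\Q(\zeta_{87})$, of degree $56\cdot1536=86016$.

By GRH we mean the following statement: for every number field $K$, all zeros of $\zeta_K(s)$ with $0<\operatorname{Re}s<1$ have real part $1/2$. A proof has recently been announced by OpenAI (see the account in \cite{Outlook}), and another appears in \cite{ERH}. Granting that work, all of our theorems are unconditional. We have not verified those proofs, so we mark the statements that use GRH.

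In this paper we improve each of the three kinds of record. We write $H(K)$ for the Hilbert class field of $K$, and $F_U$ for the field obtained from $F$ by adjoining the square roots of all its units.

\begin{theorem}\label{A}
Let $F=H(\Q(\sqrt{-71}))$. The field $F_U$, which is the splitting field of
\[x^{14}+2x^{12}-x^{10}-x^8+x^6-x^4-x^2+1,\]
has degree $1792$ and class number $1$.
\end{theorem}

\begin{theorem}[GRH]\label{B}
Let $F=H(\Q(\sqrt{-119}))$. The class group of $F_U$ is $C_2\times C_2$, and the field $H(F_U)$ has degree $81920$ and class number $1$.
\end{theorem}

\begin{theorem}[GRH]\label{C}
There is a number field of class number $1$ whose degree is a multiple of $786432$. It can be chosen to have no nontrivial unramified extension at all, and to have degree less than $1.2\cdot10^{12}$.
\end{theorem}

As in \cite{KM}, the analytic tool is the explicit formula, strengthened by primes of small norm. For Theorems \ref{A} and \ref{B} we apply it mainly to cubic extensions of $F$, after reducing to subfields by the simplest of the norm relations of Brauer and Kuroda (compare \cite{BFHP}). The small primes then come from splitting laws, and no search for principal ideals is needed. For Theorem \ref{C} we construct, unconditionally, a field of degree 786432 with root discriminant less than 43.49. Our treatment of central extensions is in the spirit of Fr\"ohlich \cite{Frohlich}, and we follow Hajir and Maire \cite{HM} in controlling root discriminants through the depth of wild ramification.

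\section{Remarks on square roots of units}\label{Alg}
We write $h(K)$, $d_K$ and $\rd(K)$ for the class number, discriminant and root discriminant of $K$. In this section $F$ is a totally complex field of degree $m$, with $h(F)=1$, in which 2 is unramified. Let $U$ be its unit group. Then $A=\Gal(F_U/F)$ is dual to $U/U^2$, which has dimension $m/2$ over $\F_2$. Let $I_\p\subset D_\p\subset A$ be the inertia and decomposition groups of a prime $\p$, and let $\chi_x$ be the quadratic character attached to $\sqrt x$.

The extension $F_U/F$ is unramified outside 2. If $\p\mid2$ and $x$ is a unit of $F_\p$, then $\chi_x$ is unramified or has conductor $\p^2$. Hence $I_\p$ is a quotient of $(1+\p)/(1+\p^2)$, a group of order $N\p$. If $F\subset E\subset F_U$ and the $e_\p$ are the ramification indices in $E/F$, the conductor-discriminant formula gives
\begin{equation}\label{rd}
\rd(E)=\rd(F)\prod_{\p\mid2}N\p^{\,2(1-1/e_\p)/m}.
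\end{equation}
In particular $\rd(F(\sqrt u))\le2\rd(F)$ for $u\in U$, whereas $\rd(F_U)$ may be nearly $4\rd(F)$.

Our first two lemmas concern the odd part of the class number.

\begin{lemma}\label{norm}
If an odd prime $\ell$ divides $h(F_U)$, then it divides $h(F(\sqrt u))$ for some nonsquare $u\in U$.
\end{lemma}

\begin{proof}
There is an ideal class $c$ of order $\ell$ on which $A$ acts through a character $\chi$. Let $E$ be the fixed field of $\ker\chi$. The norm of $c$ to $E$, extended back to $F_U$, is $c^{|\ker\chi|}$, which has order $\ell$. So $\ell\mid h(E)$. Here $[E:F]\le2$, and $E\ne F$ because $h(F)=1$.
\end{proof}

\begin{lemma}\label{cubic}
Let $E/F$ be quadratic with $3\mid h(E)$. Then there is a cubic extension $K_3/F$ with the same relative discriminant as $E/F$. Above each prime of $F$ that is inert in $E$ there is a prime of $K_3$ of the same norm, and above each prime that is ramified in $E$ there are two.
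\end{lemma}

\begin{proof}
Since $h(F)=1$, the group $\Gal(E/F)$ acts on the class group of $E$ by inversion. So an unramified cyclic cubic extension of $E$ is an $S_3$-extension of $F$. Let $K_3$ be a cubic subextension. Its discriminant is the conductor of the 2-dimensional representation of $S_3$. That representation is induced from an unramified character of $E$, so its conductor is the discriminant of $E/F$.

At an inert prime the Frobenius element is a transposition. At a ramified prime the inertia group has order 2 and is its own normalizer, so it equals the decomposition group. The last assertion follows.
\end{proof}

The next two lemmas concern 2-extensions of $F_U$.

\begin{lemma}\label{genus}
If $x\in F^\times$ and $F_U(\sqrt x)/F_U$ is unramified, then $\sqrt x\in F_U$.
\end{lemma}

\begin{proof}
For each $\p$, the inertia group in $F_U(\sqrt x)/F$ maps isomorphically to $I_\p$. So $\chi_x$ agrees on it with $\chi_u$ for some $u\in U$. Then $\chi_{xu}$ is unramified at $\p$, and $x$ has even valuation at $\p$. Since $h(F)=1$, it follows that $x\in UF^{\times2}$.
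\end{proof}

A class $Q\in H^2(A,\F_2)$ corresponds to a central extension $A_Q$ of $A$ by $C_2$. We identify $Q$ with the quadratic form that sends $a\in A$ to the square of a preimage in $A_Q$. Every quadratic form on $A$ arises in this way. A \emph{lift} is a homomorphism from the absolute Galois group of $F$ to $A_Q$ which induces the natural map to $A$. \emph{Local lifts} over $F_\p$ are defined in the same way. Two lifts differ by a quadratic character.

\begin{lemma}\label{lift}
Suppose that a local lift $\varphi_\p$ is given for each $\p\mid2$. Then there is a lift, unramified outside $2$, whose restriction at each $\p\mid2$ is $\varphi_\p\chi_{x_\p}$ with $x_\p$ a unit of $F_\p$. If $F$ has only one prime above $2$, then a local lift at that prime always exists.
\end{lemma}

\begin{proof}
At each $\p\nmid2$ we get an unramified local lift $\varphi_\p$ by lifting the Frobenius element. The obstruction to a global lift is the image of $Q$ in the Brauer group of $F$. Its local invariants have sum zero, which proves the last assertion. When they all vanish, a global lift $\varphi$ exists. Its restrictions are $\varphi_\p\chi_{x_\p}$, where almost all $x_\p$ have even valuation. As $h(F)=1$, some $x\in F^\times$ has the same valuation modulo 2 as $x_\p$ for every $\p$. Then $\varphi\chi_x$ is the required lift.
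\end{proof}

\section{Upper bounds on degrees of totally complex fields}
We use the discriminant bounds of Odlyzko, Serre and Poitou \cite{Odlyzko,Poitou}, and we recall them in a form that makes the constants easy to check. For $T>0$, let $g_T$ be Odlyzko's even function, which vanishes for $|x|>T$ and is given on $[0,T]$ by
\[g_T(x)=\Big(1-\frac xT\Big)\cos\frac{\pi x}T+\frac1\pi\sin\frac{\pi x}T.\]
Both $g_T$ and its Fourier transform are nonnegative. Let $\gamma$ be Euler's constant and put
\[J(T)=\int_0^\infty\frac{1-g_T(x)}{\sinh x}\,dx.\]

\begin{theorem}\label{explicit}
A totally complex field $K$ of degree $n$ satisfies
\begin{equation}\label{EF}
\log|d_K|\ge nB-C+\sum_{\p}w(N\p),
\end{equation}
where $\p$ runs over the primes of $K$, with either of the following choices.
\begin{enumerate}
\item[(a)] Without GRH:
\[B=\gamma+\log4\pi-J(T),\qquad C=\frac{16T}{\pi^2},\qquad w(x)=\frac{4\log x}{x+1}\,g_T(\log x).\]
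\item[(b)] With GRH:
\[B=\gamma+\log8\pi-J(T/2),\quad C=\frac{8\pi^2T(1+\cosh\frac T2)}{(\pi^2+T^2/4)^2},\quad w(x)=\frac{2\log x}{\sqrt x}\,g_T(\log x).\]
\end{enumerate}
\end{theorem}

\begin{proof}
For a test function $f$ with $f(0)=1$, the explicit formula \cite{Poitou} reads
\begin{align*}
\log|d_K|={}&n(\gamma+\log8\pi)-n\int_0^\infty\frac{1-f(x)}{2\sinh\frac x2}\,dx-4\int_0^\infty f(x)\cosh\frac x2\,dx\\
&+\sum_\rho\Phi(\rho)+2\sum_\p\sum_{j\ge1}\frac{\log N\p}{N\p^{j/2}}f(j\log N\p),
\end{align*}
where $\Phi(s)=\int_{-\infty}^\infty f(x)e^{(s-1/2)x}dx$ and $\rho$ runs over the nontrivial zeros of $\zeta_K$. For (a) take $f(x)=g_T(x)/\cosh\frac x2$. Then $\operatorname{Re}\Phi\ge0$ on the boundary of the critical strip, and hence inside it. For (b) take $f=g_T$, so that $\Phi\ge0$ on the critical line. In both cases we discard the zeros and the terms with $j>1$, and evaluate the integrals.
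\end{proof}

Expanding $1/\sinh x=2\sum_{s\text{ odd}}e^{-sx}$ and putting $a=\pi/T$, we find
\[J(T)=2\sum_{s=1,3,5,\dots}\left(\frac{a^2}{s(s^2+a^2)}-\frac{2a^2(1+e^{-sT})}{T(s^2+a^2)^2}\right).\]
The summands with $s\ge7$ add up to less than $a^2(7^{-3}+9^{-3}+\cdots)<0.006763\,a^2$. Evaluating the other three gives Table \ref{consts}.

\begin{table}[ht]
\caption{Constants in Theorem \ref{explicit}}\label{consts}
\begin{tabular}{|c|c|c|c|c|}
\hline
Row & Case & $T$ & Lower bound for $B$ & Upper bound for $C$\\ \hline
1 & (a) & 9 & 2.9222 & 14.591\\
2 & (a) & 12 & 2.9932 & 19.454\\
3 & (b) & 7 & 3.1327 & 19.851\\
4 & (b) & 9 & 3.3010 & 36.05\\
5 & (b) & 56 & 3.7769 & $5.08\cdot10^9$\\ \hline
\end{tabular}
\end{table}

Since $w\ge0$, we have
\begin{equation}\label{deg}
[K:\Q]\le\frac{C}{B-\log\rd(K)}\qquad\text{whenever }\log\rd(K)<B.
\end{equation}
The same bound holds for every unramified extension of $K$, since it has the same root discriminant. In particular it bounds $h(K)[K:\Q]$.

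\section{A field of degree 1792}
GRH is not used in this section. Let $K=\Q(\sqrt{-71})$, which has class number 7, and let $F=H(K)$. As $\log\rd(F)<2.1314$, row 1 and \eqref{deg} give $14h(F)<19$. So $h(F)=1$, and Section \ref{Alg} applies.

The group $\Gal(F/\Q)$ is dihedral, generated by an element $\sigma$ of order 7 and complex conjugation $\tau$. By Weber \cite[Tabelle VI]{Weber}, $F$ is the splitting field of
\[P(x)=x^7-2x^6-x^5+x^4+x^3+x^2-x-1.\]
Let $\beta$ be the root fixed by $\tau$. The roots $\sigma^i\beta$ are units with product 1.

\subsection{Finding inert primes of small norm}
The prime 2 splits in $K$ into nonprincipal ideals, so $F$ has two primes above 2, each of norm 128. The ideals $(7)$, $(\sqrt{-71})$, $(6\pm\sqrt{-71})$ and $(11)$ are principal primes of $K$, so they split completely in $F$. They give 7 primes of norm 49, 7 of norm 71, 14 of norm 107 and 7 of norm 121. Let $n_t(u)$ be the number of these primes of norm $t$ modulo which the unit $u$ is a nonsquare. Such primes are inert in $F(\sqrt u)$.

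Let $R=\F_2[\sigma]$, and let $|a|$ be the number of nonzero coefficients of $a\in R$. The elements with $|a|$ even form an ideal $R_0=R_1\oplus R_2$. Each $R_i$ is a field of order 8 whose nonzero elements have $|a|=4$. The involution $a\mapsto a^*$ given by $\sigma\mapsto\sigma^{-1}$ exchanges $R_1$ and $R_2$.

\begin{lemma}\label{code}
For nonzero $a\in R_0$, the numbers $n_t(u)$ are as in Table \ref{inert}. The units $\pm\beta^a$ with $a\in R_0$ represent all classes in $U/U^2$.
\end{lemma}

\begin{table}[ht]
\caption{Numbers of small primes of $F$ that are inert in $F(\sqrt u)$}\label{inert}
\begin{tabular}{|c|c|c|c|c|}
\hline
$u$ & $n_{49}$ & $n_{71}$ & $n_{107}$ & $n_{121}$\\ \hline
$-1$ & $0$ & $7$ & $14$ & $0$\\
$\beta^a$ & $\ge2$ & $|a|$ & $\ge4$ & $|a|$\\
$-\beta^a$ & $\ge2$ & $7-|a|$ & $\ge2$ & $|a|$\\ \hline
\end{tabular}
\end{table}

\begin{proof}
The first row is clear. For one of our primes $\q$, let $c_\q(u)\in R$ be the sum of those $\sigma^i$ for which $u$ is a nonsquare modulo $\sigma^i\q$. The map $c_\q\colon U/U^2\to R$ is $R$-linear, and $c_{\tau\q}(\beta)=c_\q(\beta)^*$. Put $c=c_\q(\beta)$. Then $|c|$ is the number of roots of $P$ that are nonsquares modulo $\q$. It is even, so $c\in R_0$. We have
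\begin{align*}
P(x)&\equiv(x-19)(x+3)^2(x+12)^2(x+29)^2&&\pmod{71},\\
P(x)&\equiv(x-6)(x^2-4x+2)(x^2+4x+7)(x^2+4x+8)&&\pmod{11},\\
P(x)&\equiv(x-2)(x^2+x-1)(x^2+2x+2)(x^2+4x+5)&&\pmod 7,
\end{align*}
with irreducible factors, and $P(8)=107\cdot14437$. Recall that an element of $\F_{p^2}$ is a square exactly when its norm is a square in $\F_p$.

Modulo 71 the numbers $-3,-12,-29$ are nonsquares, and modulo 11 so are $2,7,8$. So for $\q$ above 71 or 11 we have $|c|=6$, that is, $c=\sigma^j+\sum_i\sigma^i$ for some $j$. Hence $|ac|=|a|$.

For $\q$ above 7 we have $c\ne0$, since $-1$ is a nonsquare modulo 7. One of these seven primes is fixed by $\tau$, and for it $c=c^*$. Then $c$ is a unit of the ring $R_0$, so $|ac|\ge2$.

For $\q$ above 107 we have $c\ne0$, since 8 is a nonsquare modulo 107. The two $\sigma$-orbits are those of $\q$ and $\tau\q$, so $n_{107}(\beta^a)=|ac|+|ac^*|$. If $c$ is a unit of $R_0$, each term lies between 2 and 6. Otherwise one of $c,c^*$ lies in $R_1$ and the other in $R_2$, and the sum is 4 or 8. Thus $4\le n_{107}(\beta^a)\le12$.

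This proves the second row, and the third follows on multiplying by $-1$. The table shows that the 128 units $\pm\beta^a$ are distinct modulo squares, and $|U/U^2|=128$.
\end{proof}

It follows that the conjugates of $-\beta$ generate $U/U^2$. So $F_U$ is the splitting field of $-P(-x^2)$, the polynomial in Theorem \ref{A}, and its degree is $14\cdot128=1792$.

\subsection{The class number}
\begin{proof}[Proof of Theorem \ref{A}]
We first show that a prime $\p\mid2$ is totally ramified in $F_U/F$. The classes $u$ with $\chi_u$ unramified at $\p$ form an $R$-submodule of $U/U^2\simeq\langle-1\rangle\oplus R_1\oplus R_2$ which does not contain $-1$. If it is nonzero, it contains some $R_i$. By \eqref{rd}, the corresponding field of degree 112 has root discriminant at most $2^{7/8}\sqrt{71}<e^{2.7379}$. But row 1 and \eqref{deg} bound the degree of such a field by 80. So $I_\p=A$.

Suppose that $h(F_U)$ is even. Since $A$ is a 2-group, there is an unramified quadratic extension $M/F_U$ which is Galois over $F$. An inertia group at $\p$ in $\Gal(M/F)$ maps isomorphically onto $A$. Its fixed field is therefore a quadratic extension $F(\sqrt x)$ with $M=F_U(\sqrt x)$. This contradicts Lemma \ref{genus}.

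Now suppose that an odd prime $\ell$ divides $h(F_U)$. By Lemma \ref{norm} it divides $h(E)$ for a quadratic extension $E=F(\sqrt u)$. Since $\rd(E)=2\sqrt{71}<e^{2.8245}$, row 2 gives $28h(E)<116$. So $\ell=3$. The field $K_3$ of Lemma \ref{cubic} has degree 42, and
\begin{equation}\label{dK3}
\log|d_{K_3}|=21\log71+28\log2<108.93.
\end{equation}
It has four primes of norm 128, and at least $n_t(u)$ primes of norm $t$. For row 1 the weights satisfy
\begin{gather*}
w(49)>0.134,\qquad w(71)>0.085,\qquad w(107)>0.049,\\
w(121)>0.042,\qquad w(128)>0.039.
\end{gather*}
As $|a|\in\{2,4,6\}$, the sum $\sum_tn_t(u)w(t)$ exceeds $1.281$, $0.718$ and $0.703$ respectively in the three rows of Table \ref{inert}. So \eqref{EF} gives
\[\log|d_{K_3}|>42\cdot2.9222-14.591+0.703+4\cdot0.039>109.\]
This contradicts \eqref{dK3}. Hence $h(F_U)=1$.
\end{proof}

\section{A field of degree 81920}
In this section we use GRH. Let $K=\Q(\sqrt{-119})$, which has class number 10, and let $F=H(K)$. As $\log\rd(F)<2.3896$, row 1 gives $20h(F)<28$. So $h(F)=1$, and $F_U$ has degree $20\cdot2^{10}=20480$. By row 4,
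\begin{equation}\label{166}
\text{a totally complex field with $\rd\le2\sqrt{119}$ has degree less than 166.}
\end{equation}

The group $\Gal(F/\Q)$ is dihedral of order 20. Let $\sigma$ be an element of order 5. Its fixed field is the genus field $\Q(\sqrt{-7},\sqrt{17})$. The two primes of $K$ above 2 have order 5 in the class group, since they are nonprincipal and $(3+\sqrt{-119})/2$ has norm 32. So $F$ has four primes above 2, each of norm 32 and fixed by $\sigma$. In this section $\p$ denotes one of them.

\subsection{The inertia groups}
We have $\F_2[\sigma]=\F_2\times\F_{16}$. The $\sigma$-invariant part of $U/U^2$ comes from the units of the genus field, and has dimension 2. Hence $A=A_0\oplus A_1$, where $A_0$ has order 4 and is fixed by $\sigma$, and $A_1$ is a plane over $\F_{16}$. The groups $I_\p$ and $D_\p$ are stable under $\sigma$, so they decompose accordingly. Put $W_\p=I_\p\cap A_1$.

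\begin{lemma}\label{lines}
We have $D_\p=A_0\oplus W_\p$ and $|I_\p|=32$, and the groups $I_\p\cap A_0$ generate $A_0$. In suitable coordinates $(x,y)$ on $A_1$, the four groups $W_\p$ are the lines
\[x=0,\qquad y=0,\qquad y=x,\qquad y=\omega x,\]
where $\omega\in\F_4\setminus\F_2$.
\end{lemma}

\begin{proof}
The unit $\varepsilon=4+\sqrt{17}$ is congruent to 5 modulo 8 at two of the primes $\p$, and to 3 at the other two. As $F_\p/\Q_2$ is unramified of odd degree, $-1$ and $\varepsilon$ are independent modulo squares in each $F_\p$. So they span the dual of $A_0$, and $A_0\subset D_\p$. The only nontrivial class in $\langle-1,\varepsilon\rangle$ that is unramified at $\p$ is $\varepsilon$ at two primes and $-\varepsilon$ at the other two. So the groups $I_\p\cap A_0$ have order 2 and generate $A_0$.

Since $D_\p/I_\p$ is cyclic, $D_\p\cap A_1=W_\p$. Since $|I_\p|\le32$, the space $W_\p$ has dimension at most 1 over $\F_{16}$. Suppose that $W_\p+W_{\p'}\ne A_1$ for some $\p\ne\p'$. The fixed field of $A_0+W_\p+W_{\p'}$ then has degree at least 320, and by \eqref{rd} its root discriminant is less than $2\sqrt{119}$. This contradicts \eqref{166}. So the $W_\p$ are four distinct lines.

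Complex conjugation takes $\sigma$ to $\sigma^4$, so it acts on $A_1$ semilinearly with respect to $c\mapsto c^4$. It fixes none of the four primes, so it permutes the lines by a double transposition. Such a permutation preserves their cross-ratio $\omega$. Hence $\omega^4=\omega$.
\end{proof}

By \eqref{rd} we now have $\rd(F_U)=2^{31/16}\sqrt{119}<e^{3.7326}$. Row 5 shows that
\begin{equation}\label{big}
\text{every unramified extension of $F_U$ has degree less than $1.2\cdot10^{11}$ over $\Q$.}
\end{equation}

\subsection{The 2-class field tower}
Let $M$ be the maximal unramified 2-extension of $F_U$. Then $G=\Gal(M/F)$ is a finite 2-group, by \eqref{big}. Put $G_1=G$ and $G_{i+1}=G_i^2[G,G_i]$. Lemma \ref{genus} shows that $G/G_2=A$, so $G_2=\Gal(M/F_U)$.

\begin{proposition}\label{tower}
The group $G_2$ is central in $G$ and is isomorphic to the additive group of $\F_4$. The commutator pairing $b\colon A\times A\to\F_4$ has radical $A_0$, and on $A_1$ it is a nondegenerate alternating $\F_4$-bilinear form.
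\end{proposition}

\begin{proof}
\emph{Step 1.} A homomorphism $\lambda\colon G_2/G_3\to\F_2$ gives a quadratic form $a\mapsto\lambda(\tilde a^2)$ on $A$, where $\tilde a\in G$ is a preimage of $a$. The form determines $\lambda$, because squares generate $G_2$. We claim that the forms $Q$ so obtained are exactly those satisfying
\begin{equation}\label{cond}
Q(d+i)=Q(d)\qquad\text{for all }\p\mid2,\ d\in D_\p,\ i\in I_\p.
\end{equation}

An inertia group in $G$ meets $G_2$ trivially and is normal in its decomposition group. So it has exponent 2 and is central in the decomposition group. This gives \eqref{cond}.

Conversely, let $Q\ne0$ satisfy \eqref{cond}. Over $D_\p$, the extension $A_Q$ is pulled back from the cyclic group $D_\p/I_\p$. So there is a local lift $\varphi_\p$ whose restriction to inertia factors through $I_\p$. The characters $\chi_x$ of local units $x$ have the same property, because $|I_\p|=32$ means that $I_\p\simeq(1+\p)/(1+\p^2)$. The lift given by Lemma \ref{lift} therefore cuts out an unramified extension of $F_U$. It is surjective, since $A_Q$ does not split. Thus $A_Q$ is a quotient of $G$, and the claim follows.

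\emph{Step 2.} We solve \eqref{cond} using Lemma \ref{lines}. The restriction of $Q$ to $A_0$ is invariant under translation by each $I_\p\cap A_0$, so it is zero. Then $Q$ vanishes on each $A_0\oplus W_\p$. Since the $W_\p$ span $A_1$, condition \eqref{cond} says exactly that $Q$ factors through $A_1$ and vanishes on the four lines.

A quadratic form that vanishes on both axes is $\F_2$-bilinear in $(x,y)$, so
\[Q(x,y)=\Tr_{\F_{16}/\F_2}(c_0xy+c_1xy^2+c_2xy^4+c_3xy^8),\qquad c_j\in\F_{16}.\]
Put $y=\mu x$ and reduce modulo $x^{16}-x$. The coefficients of $x^2$, $x^3$ and $x^5$ are
\[c_0\mu,\qquad c_1\mu^2+c_3^2\mu,\qquad c_2\mu^4+c_2^4\mu,\]
and the other coefficients are conjugates of these. They vanish for both $\mu=1$ and $\mu=\omega$ if and only if $c_0=c_1=c_3=0$ and $c_2\in\F_4$.

Hence $G_2/G_3\simeq\F_4$, and the squaring map $A\to G_2/G_3$ is $\Tr_{\F_{16}/\F_4}(xy^4)$. Its polarization
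\[b=\Tr_{\F_{16}/\F_4}(xy'^4+x'y^4)\]
is the commutator pairing modulo $G_3$, and has the stated properties.

\emph{Step 3.} It remains to show that $G_3=1$. Let $a\in A$ and $z\in G_2/G_3$. The subspace of $A_1$ orthogonal to $a$ has dimension at least 3 over $\F_4$, so it is not isotropic. It thus contains $a',a''$ with $b(a',a'')=z$. The Jacobi identity in the Lie algebra $\bigoplus G_i/G_{i+1}$ gives
\[[z,a]=[b(a'',a),a']+[b(a,a'),a'']=0.\]
So $[G,G_2]\subset G_4$. Moreover $G_2$ is generated by $G_3$ and commutators, and $[g,g']^2\equiv[g^2,g']\equiv1$ modulo $G_4$. So $G_2^2\subset G_4$. Therefore $G_3=G_4$, which forces $G_3=1$.
\end{proof}

\subsection{The class number}
\begin{proof}[Proof of Theorem \ref{B}]
By Proposition \ref{tower}, $\Gal(M/F_U)\simeq C_2\times C_2$, so $M$ has degree 81920. Its class number is odd, by the definition of $M$.

Suppose that an odd prime $\ell$ divides $h(F_U)$. By Lemma \ref{norm} it divides $h(E)$ for a quadratic extension $E=F(\sqrt u)$. Now \eqref{166} gives $40h(E)<166$, so $\ell=3$. Let $j\le4$ be the number of primes ramified in $E/F$. The field $K_3$ of Lemma \ref{cubic} has degree 60 and at least $2j$ primes of norm 32, and
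\[\log|d_{K_3}|=30\log119+10j\log2<143.374+6.932j.\]
For row 3 we have $w(32)>0.399$, so \eqref{EF} gives
\[\log|d_{K_3}|\ge60\cdot3.1327-19.851+0.798j=168.111+0.798j.\]
Together these force $j>4.03$, which is false. So the class group of $F_U$ is $C_2\times C_2$, and $M=H(F_U)$.

Finally, suppose that an odd prime $\ell$ divides $h(M)$. The $\ell$-torsion of the class group is a sum of eigenspaces for the central subgroup $G_2$, each stable under $G$. The trivial eigenspace is zero, because the norm embeds it in the class group of $F_U$. So some character $\lambda\ne1$ of $G_2$ has a nonzero eigenspace $V$. The form $\lambda\circ b$ is nondegenerate on $A_1\simeq\F_2^8$. Hence the preimage of $A_1$ in $G/\ker\lambda$ is an extraspecial group of order $2^9$, whose center acts on $V$ by $-1$. Such a representation has dimension divisible by 16. Then
\[[H(M):\Q]\ge81920\cdot3^{16}>3\cdot10^{12},\]
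contrary to \eqref{big}. Hence $h(M)=1$.
\end{proof}

\section{A field of degree at least 786432}
If $A$ has rank $r$, then $H^2(A,\F_2)$ has dimension $r(r+1)/2$. In the last section very few of these classes gave unramified extensions. We now show that, if a little more ramification at 2 is allowed, only $m=2r$ linear conditions have to be imposed. We carry this out for $m=12$. GRH is used only in the last paragraph of the section.

\subsection{A local calculation}
Let $k$ be the unramified extension of $\Q_2$ of degree 12, and put $q=2^{12}$. Let $L$ be obtained from $k$ by adjoining the square roots of all units. Put $D=\Gal(L/k)\simeq C_2^{13}$ and $Y=(L^\times/L^{\times2})^D$. For a finite extension $k'/k$, let $\delta(k')$ be the valuation of its different, normalized so that 2 has valuation 1.

\begin{proposition}\label{local}
There is a subspace $Y_0\subset Y$ of codimension $12$ with $\delta(L(\sqrt{Y_0}))\le5/2$.
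\end{proposition}

The equations in the proof are modelled on the Artin--Schreier curves of van der Geer and van der Vlugt \cite{GV}.

\begin{proof}
Consider the inflation-restriction sequence
\[0\to H^1(D,\F_2)\to H^1(k,\F_2)\to Y\to H^2(D,\F_2)\to H^2(k,\F_2).\]
The first two groups have dimensions 13 and 14, and the last two have dimensions 91 and 1. The last map is nonzero, because the Hilbert symbol is nontrivial on units. So $\dim Y=91$, and we must find a suitable subspace of dimension 79.

\emph{Step 1: a generator for $L$.} Let $\xi^q-\xi=1/2$. Then $k(\xi)/k$ is totally ramified of degree $q$. In its normalized valuation $v$ we have $v(\xi)=-1$ and $v(2)=q$. We identify elements of $\F_q$ with their Teichm\"uller representatives. We have
\[(\xi+Z)^q-(\xi+Z)-\tfrac12=Z^q-Z+\sum_{0<j<q}\binom qj\xi^jZ^{q-j},\]
and every coefficient in the sum has valuation at least $q/2$. By Hensel's lemma, $k(\xi)/k$ is Galois with group $\{\sigma_a:a\in\F_q\}\simeq\F_q$, where
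\begin{equation}\label{sigma}
v(\sigma_a\xi-\xi-a)\ge q/2.
\end{equation}
For $a\ne0$ we get $v(\sigma_a\xi^{-1}-\xi^{-1})=2$. So the different has valuation $2(q-1)$, and every quadratic subextension has conductor $(4)$. Such an extension is generated by the square root of a unit, since elements of odd valuation give conductor $(8)$. Comparing degrees, we see that $L$ is the unramified quadratic extension of $k(\xi)$.

\emph{Step 2: square classes.} For $z\in L$ with $v(z)>-q$, let $\langle z\rangle$ be the class of $1+4z$ in $L^\times/L^{\times2}$, which we write additively. It corresponds to the equation $t^2+t=z$. We need four standard properties.
\begin{enumerate}
\item[(i)] We have $\langle z+z'\rangle=\langle z\rangle+\langle z'\rangle$, because $1+4y$ is a square when $v(y)>0$.
\item[(ii)] If $v(z)>-q/2$, then $\langle z^2\rangle=\langle z\rangle$, because $1+4(z^2+z)=(1+2z)^2$.
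\item[(iii)] If $z\in k(\xi)$ is integral, then $\langle z\rangle=0$, because $L$ has residue field $\F_{q^2}$.
\item[(iv)] If $v(z)=-s$ with $s$ odd and positive, then $\langle z\rangle$ defines a ramified extension of $L$ with conductor exponent $s+1$.
\end{enumerate}

\emph{Step 3: invariant classes.} Consider the elements
\[z=c_0\xi+\sum_{n=1}^{11}c_n\xi^{1+2^n},\qquad c_n\in\F_q,\qquad c_n=c_{12-n}^{2^n}\quad(1\le n\le11).\]
Here $c_0,\dots,c_5$ are arbitrary, $c_6\in\F_{64}$, and the remaining coefficients are determined. So the tuples $(c_n)$ form an $\F_2$-space of dimension 78. By (i) and (iii), $\langle z\rangle$ is additive in the tuple. By (iv), each nonzero tuple gives a ramified class, with conductor exponent at most $q/2+2$.

By \eqref{sigma}, we have modulo integral elements of $k(\xi)$
\[\sigma_az-z\equiv\sum_{n=1}^{11}c_n\big(a^{2^n}\xi+a\xi^{2^n}\big).\]
By (ii), $\langle c_na\xi^{2^n}\rangle=\langle(c_na)^{2^{12-n}}\xi\rangle$. Therefore
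\[\langle\sigma_az\rangle-\langle z\rangle=\sum_{n=1}^{11}\Big\langle\big(c_n+c_{12-n}^{2^n}\big)a^{2^n}\xi\Big\rangle=0.\]
Since $z\in k(\xi)$, this shows that $\langle z\rangle\in Y$.

Let $Y_0$ be spanned by these classes and the class of the unramified quadratic extension of $L$. It has dimension 79. By the conductor-discriminant formula over $L$,
\[\delta\big(L(\sqrt{Y_0})\big)\le\frac{2(q-1)+(q/2+2)}q=\frac52.\qedhere\]
\end{proof}

\subsection{A base field of degree 12}
The next field is a ray class field of the kind tabulated by Cohen, Diaz y Diaz and Olivier \cite{CDO}. We verify the properties we need.

\begin{lemma}\label{base}
There is a totally complex field $F$ of degree $12$, with $d_F=117^3\cdot163^2$ and $h(F)=1$, in which $2$ is inert.
\end{lemma}

\begin{proof}
Let $\zeta$ be a primitive sixth root of unity and let $\theta^2-\zeta\theta-1=0$. The discriminant $\zeta+3$ of this equation has norm 13. So $F_0=\Q(\theta)$ is a totally complex quartic field of discriminant 117, and $h(F_0)=1$ by the Minkowski bound. The minimal polynomial of $\theta$ is $x^4-x^3-x^2+x+1$. It is irreducible modulo 2, so 2 is inert in $F_0$.

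Modulo 2, $\theta$ has order 5 and is a cube, while $\zeta$ has order 3 and is not. Modulo the prime $(7,\theta-2)$, $\theta$ is not a cube. Thus $\zeta$ and $\theta$ are independent modulo cubes. Since the unit rank is 1, they generate the units modulo cubes.

There is a prime $\q$ of norm 163 modulo which $\zeta\equiv59$ and $\theta\equiv22\equiv10^3$. As $163\equiv1\pmod{18}$, $\zeta$ is also a cube modulo $\q$. So the cubic residue character modulo $\q$ is trivial on units, and it defines a cyclic cubic extension $F/F_0$ of conductor $\q$. This field has the stated discriminant. Since 163 is not of the form $x^2+27y^2$, the number 2 is not a cube modulo 163, and so 2 stays inert in $F$. Finally $\log\rd(F)<2.03951$, so row 1 gives $12h(F)<17$.
\end{proof}

\subsection{The maximal unramified extension}
\begin{proof}[Proof of Theorem \ref{C}]
Let $F$ be as in Lemma \ref{base}. Then $A$ has rank 6, and $H^2(A,\F_2)$ has dimension 21. Let $X$ be the space of $A$-invariant classes in $F_U^\times/F_U^{\times2}$ whose square roots generate extensions unramified outside 2. The transgression map $X\to H^2(A,\F_2)$ is surjective by Lemma \ref{lift}. Its kernel contains the class of 2, which is nontrivial because $2\notin UF^{\times2}$. So $\dim X\ge22$.

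The completion of $F$ at 2 is $k$, and an embedding $F_U\to L$ over $F$ induces a linear map $X\to Y$. By Proposition \ref{local}, the preimage of $Y_0$ contains a subspace $X_0$ of dimension 10. Put $N=F_U(\sqrt{X_0})$. Then
\[[N:\Q]=12\cdot2^6\cdot2^{10}=786432.\]
The extension $N/F$ is Galois and unramified outside 2, and its completion at 2 embeds in $L(\sqrt{Y_0})$. Hence
\[\log\rd(N)\le\log\rd(F)+\tfrac52\log2<3.7724.\]

By row 5 and \eqref{deg}, every finite unramified extension of $N$ has degree at most
\[\frac{5.08\cdot10^9}{3.7769-3.7724}<1.2\cdot10^{12}\]
over $\Q$. So the maximal unramified extension of $N$ is a number field, and its degree is a multiple of 786432. It has no nontrivial unramified extension, and in particular its class number is 1.
\end{proof}

\section{Summary of results and concluding remarks}
We have found explicit fields of class number one of degree 1792 without GRH, and of degree 81920 with it. With GRH we have also shown that class number one occurs in some degree divisible by 786432. We have not determined that degree. The field $N$ in the last proof has odd class number, by Iwasawa's theorem on 2-extensions with one ramified prime \cite[Theorem 10.4]{Washington}, but we do not know whether $h(N)=1$.

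The statement one would most like to have is that class number one occurs in arbitrarily large degree, and we have not proved it. Our arguments depend on fields whose root discriminants are below $8\pi e^\gamma$, and under GRH only finitely many fields lie below any smaller constant. An infinite family seems to require a way of bounding the odd part of the class number that does not rest on discriminant bounds.

\end{document}
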